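\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\title{\textbf{Multiple Root Loci by Linear Algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} \noindent
Lee and Sturmfels parametrized the conormal varieties and the duals of multiple
root loci of binary forms. We prove their theorem from two short lemmas in
linear algebra. The same lemmas simplify its two applications. The real rank
boundary is found with the implicit function theorem and two explicit paths, and
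the special ED degree of a hook is read off from one missing monomial.
\end{abstract}

\section{Introduction}

Let $\lambda=(\lambda_1,\ldots,\lambda_d)$ be a partition of $n$ with $m_j$
parts equal to $j$. The {\em multiple root locus} $\Delta_\lambda\subset\PP^n$
is the $d$-dimensional variety of binary forms
$\ell_1^{\lambda_1}\cdots\ell_d^{\lambda_d}$, where the $\ell_i$ are linear.
Katz \cite{Kat} determined its tangent spaces and the dimension of its dual
variety $(\Delta_\lambda)^\vee$. For $m_1=0$ the dual is a hypersurface, and
Oeding \cite{Oed} proved that
\begin{equation}
\label{eq:oeding}
\deg (\Delta_\lambda)^\vee \,=\,
\frac{(d+1)!}{m_2!\,m_3!\cdots}\,\prod_{i=1}^d(\lambda_i-1).
\end{equation}

The main theorem of Lee and Sturmfels \cite[Theorem 2.5, with its companion
Theorem 2.9]{LS} parametrizes the conormal variety of $\Delta_\lambda$ and
exhibits $(\Delta_\lambda)^\vee$ as a join of hook loci. They apply it to the
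real rank boundary of binary forms \cite[Theorem 4.1]{LS} and to Euclidean
distance (ED) degrees \cite[Theorem 5.1]{LS}. The later papers known to us
\cite{BS1, BS2, KMP} quote these results. We give simpler proofs of all four
theorems, and we use no result from~\cite{LS}.

Section 2 proves the duality theorem. The original argument uses a Lagrange
basis, the generalized apolarity lemma of \cite{IK}, the dimension of conormal
varieties, and Katz's dimension theorem. In their place we take the orthogonal
complement of an intersection and apply the product rule. Katz's dimension
formula and (\ref{eq:oeding}) become consequences.

Section 3 treats real rank, where the saving is largest. The proof in \cite{LS}
classifies the ways in which a moving line can leave the set of real-rooted
forms. It then factors a Hurwitz form by Pl\"ucker's formula and removes one
factor by a limit argument. Brambilla and Staglian\`o \cite{BS1, BS2} carried
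this approach to higher ranks by means of higher associated varieties. We locate
the boundary with one application of the implicit function theorem, and the
superfluous factor does not arise.

Section 4 computes the two ED degrees of a hook. It needs neither the operator
identities nor the three families of test forms in \cite{LS}.

\section{Conormal and Dual Varieties}

Let $K$ be a field of characteristic zero, let $V_e=K[x,y]_e$, and put $V=V_n$.
Varieties are taken over the algebraic closure of $K$. We identify $V$ with its
dual through the nondegenerate symmetric pairing
$\langle f,g\rangle=\frac{1}{n!}f(\partial_x,\partial_y)\,g$. Linear forms are
{\em distinct} if they define distinct points of $\PP^1$. For $\ell=tx-sy$ we
write $\ell^*=sx+ty$.

For a nonzero form $q$, let $M(q)\subset V$ be the space of its multiples of
degree $n$. Thus $M(q)=0$ if $\deg q>n$. We call $g\in V$ and $q$ {\em apolar}
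if $g\in M(q)^\perp$. In that case $g$ is also apolar to every multiple of $q$.
Finally, we set
$$ O_e(\ell)\,=\,(\ell^*)^{n-e+1}\,V_{e-1}\qquad\hbox{for } 0\le e\le n+1, $$
with $V_{-1}=0$. This is a subspace of $V$ of dimension $e$.

\begin{lemma}
\label{lem:perp}
Let $q=\prod_i\ell_i^{e_i}$ with distinct $\ell_i$ and $0\le e_i\le n+1$. Then
$M(q)^\perp=\sum_i O_{e_i}(\ell_i)$. The sum is direct if $\deg q\le n+1$.
\end{lemma}

\begin{proof}
The derivation $\ell(\partial_x,\partial_y)$ kills $\ell^*$, so its $e$-th power
kills $O_e(\ell)$. Hence $M(\ell^e)^\perp=O_e(\ell)$, as both spaces have
dimension $e$. Now take orthogonal complements in
$M(q)=\bigcap_i M(\ell_i^{e_i})$. If $\deg q\le n+1$ then
$\dim M(q)^\perp=\sum_i e_i$, so the sum is direct.
\end{proof}

Next we let the $\ell_i$ move. Given exponents $1\le e_i\le n$, consider the
polynomial map
\begin{equation}
\label{eq:Phi}
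\Phi\,:\,\prod_i\,(V_1\times V_{e_i-1})\,\to\,V,\qquad
(\ell_i,g_i)_i\,\mapsto\,\sum_i(\ell_i^*)^{n-e_i+1}g_i .
\end{equation}

\begin{lemma}
\label{lem:diff}
At a point where the $\ell_i$ are distinct, the differential of $\Phi$ has image
$$ M\Bigl(\,\prod_i\ell_i^{e_i}\cdot\prod_{i\in I}\ell_i\Bigr)^{\!\perp},
\qquad\hbox{where } I=\{\,i\,:\,\ell_i^*\hbox{ does not divide } g_i\,\}. $$
\end{lemma}

\begin{proof}
One summand has the differential
$(\ell^*)^{n-e}\bigl(\ell^*\dot g+(n-e+1)\,\dot\ell^*g\bigr)$. The forms
$\ell^*\dot g$ fill a hyperplane in $V_e$, and this hyperplane contains all
$\dot\ell^*g$ precisely when $\ell^*$ divides $g$. So the $i$-th summand
contributes $O_{e_i+1}(\ell_i)$ if $i\in I$, and $O_{e_i}(\ell_i)$ otherwise.
Apply Lemma~\ref{lem:perp}.
\end{proof}

The {\em conormal variety} ${\rm Con}_\lambda\subset\PP^n\times\PP^n$ is the
closure of the set of pairs $(f,g)$ with $f$ general in $\Delta_\lambda$ and $g$
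orthogonal to the tangent space at $f$. Its second projection is
$(\Delta_\lambda)^\vee$. Tangent spaces will always be those of the affine cones.
We assume $\lambda\ne\{1^n\}$, since otherwise ${\rm Con}_\lambda$ is empty.

\begin{example} \rm
Let $\lambda=(3,2)$ and $f=x^3y^2$. The tangent space at $f$ is spanned by
$x^4y$, $x^3y^2$ and $x^2y^3$. The other three monomials span the conormal
space, which consists of the forms $g=y^4(\alpha x+\beta y)+\gamma x^5$. If
$\alpha\gamma\neq0$, then moving the two linear forms adds the directions
$x^2y^3$ and $x^4y$. The only monomial still missing is $f$. Thus the dual
variety is a hypersurface, and its tangent space at a general such $g$
determines $f$. \hfill $\diamondsuit$
\end{example}

The parameter space in \cite{LS} is the free join $\mathcal J_\lambda$ of the
varieties $\PP^1\times\PP^{\lambda_i-2}$ with $\lambda_i\ge2$. Only its general
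points matter for us. Such a point consists of distinct $\ell_i\in\PP^1$ and
nonzero vectors in $O_{\lambda_i-1}(\ell_i)$, one for each $\lambda_i\ge2$, the
vectors being taken up to a common scalar. Hence
$\dim\mathcal J_\lambda=n-m_1-1$. A further factor $(\PP^1)^{m_1}$ records the
simple roots.

\begin{theorem}[{\cite[Theorems 2.5 and 2.9]{LS}}]
\label{thm:main}
Consider the forms
\begin{equation}
\label{eq:fg}
f=\prod_{i=1}^d\ell_i^{\lambda_i}\quad\hbox{and}\quad
g=\sum_{\lambda_i\ge2}(\ell_i^*)^{n-\lambda_i+2}g_i,\qquad
\hbox{where }\,\ell_i\in V_1,\ g_i\in V_{\lambda_i-2}.
\end{equation}
\begin{enumerate}
\item[\rm (a)] The pair $(f,g)$ defines a dominant rational map
$(\PP^1)^{m_1}\times\mathcal J_\lambda\dashrightarrow{\rm Con}_\lambda$. It is
generically finite of degree $m_1!\,m_2!\,m_3!\cdots$.
\item[\rm (b)] The form $g$ defines a dominant rational map
$\mathcal J_\lambda\dashrightarrow(\Delta_\lambda)^\vee$. It is generically
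finite of degree $m_2!\,m_3!\cdots$. In particular, $(\Delta_\lambda)^\vee$ has
dimension $n-m_1-1$, and it is the join of the hook loci
$\Delta_{\{1^{\lambda_i-2},\,n-\lambda_i+2\}}$ with $\lambda_i\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $f$ be general and $q=\prod_i\ell_i^{\lambda_i-1}$. By generic
smoothness and the product rule, the tangent space $T_f\Delta_\lambda$ lies in
$M(q)$. Both have dimension $d+1$, so Lemma~\ref{lem:perp} gives
\begin{equation}
\label{eq:normal}
(T_f\Delta_\lambda)^\perp\,=\,M(q)^\perp\,=\,
\bigoplus_{\lambda_i\ge2}O_{\lambda_i-1}(\ell_i).
\end{equation}
This is the space of all forms $g$ in (\ref{eq:fg}), so the map is dominant. The
form $f$ determines the points $\ell_i\in\PP^1$ up to permuting equal parts of
$\lambda$. Then $g$ determines its summands, since the sum is direct. This gives
the degree.

(b) Dominance follows from (a). By Lemma~\ref{lem:diff}, for general parameters
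the tangent space to $(\Delta_\lambda)^\vee$ at $g$ is $M(F)^\perp$, where
$F=\prod_{\lambda_i\ge2}\ell_i^{\lambda_i}$. Its dimension is $\deg F=n-m_1$.
So the map is generically finite, and all preimages of a general $g$ are general
parameters. Now $g$ determines $F$, as the greatest common divisor of the forms
orthogonal to the tangent space at $g$. Hence $g$ determines the $\ell_i$ with
$\lambda_i\ge2$ up to permuting equal parts, and then its summands as before.
\end{proof}

The description of ${\rm Con}_\lambda$ by (\ref{eq:fg}) holds only up to
closure, here as in \cite{LS}. For instance, $x^3y$ lies in
$(\Delta_{(2,2)})^\vee$ but is not a sum of two fourth powers. The limit points
are easy to include.

\begin{corollary}
\label{cor:closed}
A form lies in $(\Delta_\lambda)^\vee$ if and only if it is apolar to some
$\prod_i\ell_i^{\lambda_i-1}$, where the $\ell_i$ need not be distinct. If
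$m_1=0$ then (\ref{eq:oeding}) holds.
\end{corollary}

\begin{proof}
The $d+1$ equations
$\langle x^jy^{d-j}\prod_i\ell_i^{\lambda_i-1},\,g\rangle=0$ are linearly
independent in $g$. They cut out a projective bundle
$E\subset(\PP^1)^d\times\PP^n$ over $(\PP^1)^d$. Since $E$ is irreducible and
projective, (\ref{eq:normal}) shows that its image in $\PP^n$ is
$(\Delta_\lambda)^\vee$. Each equation has multidegree
$(\lambda_1-1,\ldots,\lambda_d-1,1)$. If $m_1=0$, B\'ezout's theorem gives
$(d+1)!\prod_i(\lambda_i-1)$ points of $E$ over a general line in $\PP^n$.
Divide by the degree in Theorem~\ref{thm:main}(b).
\end{proof}

The two lemmas are classical in substance. Lemma~\ref{lem:perp} is the
generalized apolarity lemma \cite[Lemma 1.31]{IK} together with Jordan's lemma
on the directness of the sum. Lemma~\ref{lem:diff} is Terracini's computation
for a join of osculating varieties. We have stated it at special points as well
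as general ones, and the next section depends on this.

\section{The Boundary of the Generic Real Rank}

We now take $K=\RR$. Write $n=2k-1$ or $n=2k$, and let
$r=\lceil(n+1)/2\rceil$ be the generic complex rank. In both cases $n-r=k-1$.
The {\em real rank} of a form is the least number of $n$-th powers of real linear
forms whose real span contains it. Let $\mathcal R_n$ be the set of forms in $V$
whose real and complex ranks both equal $r$, and let $B$ be its Euclidean
closure. The {\em real rank boundary} $\partial_{\rm alg}(\mathcal R_n)$ is the
Zariski closure of $\partial B$ in the complex space $\PP^n$.

If $f=\sum_i\binom ni a_ix^iy^{n-i}$ then $\langle x^iy^{n-i},f\rangle=a_i$. So
$\sum_jc_jx^jy^{r-j}$ is apolar to $f$ exactly when $(c_j)$ lies in the kernel
of the Hankel matrix
$$ H_f\,=\,(a_{i+j})_{\,0\le i\le k-1,\ 0\le j\le r}. $$
For odd $n$, let $Q_f$ be the determinant of $H_f$ with the additional row
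$(y^k,xy^{k-1},\ldots,x^k)$. For even $n$ and general $f$, the kernel of $H_f$
is a line $L_f$ in $\PP(V_{k+1})$. The {\em Hurwitz form} \cite{Stu} of the
discriminant is the polynomial in Pl\"ucker coordinates whose value on the line
through $p$ and $q$ is ${\rm disc}_{s,t}({\rm disc}_{x,y}(sp+tq))$. Evaluating
it at $L_f$, by means of the maximal minors of $H_f$, gives a polynomial
${\rm Hur}(f)$ in $a_0,\ldots,a_n$.

\begin{theorem}[{\cite[Theorem 4.1]{LS}}]
\label{thm:real}
Let $n\ge5$. For $n=2k-1$, the real rank boundary is the irreducible hypersurface
$X_0=(\Delta_{\{2^{k-2},3\}})^\vee$. It has degree $2k(k-1)$ and defining
polynomial ${\rm disc}(Q_f)$. For $n=2k$, the real rank boundary has the two
irreducible components
$$ X_1=(\Delta_{\{2^{k-2},4\}})^\vee\quad\hbox{and}\quad
X_2=(\Delta_{\{2^{k-3},3^2\}})^\vee, $$
which are hypersurfaces of degrees $3k(k-1)$ and $2k(k-1)(k-2)$. Their equations
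are factors of ${\rm Hur}$. So is the irreducible Hankel determinant of order
$k+1$. It defines $X_3=(\Delta_{\{2^k\}})^\vee$, which is not a component of the
boundary.
\end{theorem}

The case $n=5$ is due to Comon and Ottaviani \cite{CO}. We prepare the proof
with a description of $B$. A nonzero form is {\em hyperbolic} if all its roots
are real, with repetitions allowed. The hyperbolic forms of degree $r$ make up a
compact subset $\mathcal H$ of $\PP(V_r)$.

\begin{lemma}
\label{lem:B}
The set $B$ consists of the forms apolar to some element of $\mathcal H$. If a
connected open set $N\subset V$ meets both $B$ and its complement, then
$N\cap\partial B$ has codimension one in $V$.
\end{lemma}

\begin{proof}
Let $B'$ be the set of forms apolar to an element of $\mathcal H$. It is the
image of the vector bundle over the compact space $(\PP^1_\RR)^r$ with fibers
$M(\ell_1\cdots\ell_r)^\perp$, so it is closed and semialgebraic. By
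Lemma~\ref{lem:perp} it contains $\mathcal R_n$, and the sums
$\sum_{i=1}^rc_i(\ell_i^*)^n$ with distinct $\ell_i$ and nonzero $c_i$ form a
dense subset $U$ of $B'$. Since $2r>n$, Lemma~\ref{lem:diff} shows that $U$ is
open in $V$. A general element of $U$ has complex rank $r$ and hence lies in
$\mathcal R_n$. Therefore $B=B'=\overline U$.

It follows that $N$ meets the interior of $B$, so $N\setminus\partial B$ is
disconnected. A semialgebraic set of codimension at least two cannot
disconnect $N$.
\end{proof}

The next statement is the key step.

\begin{proposition}
\label{prop:key}
Every $f\in\partial B$ is apolar to an element of $\mathcal H$ that has at most
$n-r$ distinct roots.
\end{proposition}

\begin{proof}
We may assume $f\neq0$. Let $q=\prod_{i=1}^d\ell_i^{e_i}$, with distinct
$\ell_i$ and $e_i\ge1$, be a hyperbolic form of least degree $e$ apolar to $f$.
Then $1\le e\le r$. By Lemma~\ref{lem:perp} we can write
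$f=\sum_i(\ell_i^*)^{n-e_i+1}g_i$ over $\RR$. No $g_i$ is divisible by
$\ell_i^*$, for otherwise $q/\ell_i$ would be apolar to $f$.

Append $r-e$ summands $0\cdot(\ell_j^*)^n$, with new distinct real linear forms
$\ell_j$. This exhibits $f$ as a value of a map (\ref{eq:Phi}) whose exponents
add up to $r$. Nearby real parameters are sent into $B$, by
Lemmas~\ref{lem:perp} and~\ref{lem:B}. By Lemma~\ref{lem:diff} the differential
has image $M(F)^\perp$, where $\deg F=r+d$. If $r+d>n$ then this is all of $V$,
and $f$ is an interior point of $B$. Hence $d\le n-r$, and $q\,\ell_1^{r-e}$ is
the desired form.
\end{proof}

To see that each candidate component occurs, we need forms with prescribed
apolar forms. They are supplied by the following classical fact; see
\cite[Theorem 1.44]{IK} or \cite[\S 1.3]{BS2}.
\begin{itemize}
\item[(S)] If $p,q$ are coprime forms whose positive degrees add up to $n+2$,
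then $M(p)+M(q)$ is a hyperplane in $V$. The forms apolar to its normal vector
are exactly the nonzero forms in the ideal generated by $p$ and $q$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By Theorem~\ref{thm:main} and Corollary~\ref{cor:closed}, the $X_i$ are
irreducible hypersurfaces of the stated degrees, and $\deg X_3=k+1$. A real
semialgebraic set of codimension one in $V$ that lies in the cone over $X_i$ is
Zariski dense in that cone.

\smallskip
{\em The odd case.} Here $r=k$. By Proposition~\ref{prop:key}, each point of
$\partial B$ is apolar to a form of degree $k$ with a multiple root. So
$\partial_{\rm alg}(\mathcal R_n)\subset X_0$, by Corollary~\ref{cor:closed}.
Applying (S) to $q=(x^2+y^2)x^{k-2}$ and $p=y^{k+1}$ gives a form outside $B$.
Lemma~\ref{lem:B} with $N=V$ now yields equality.

\smallskip
{\em The even case.} Here $r=k+1$. Let $\mathcal H_1$ and $\mathcal H_2$ be the
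compact subsets of $\mathcal H$ given by the products
$\ell_1^3\ell_2\cdots\ell_{k-1}$ and $\ell_1^2\ell_2^2\ell_3\cdots\ell_{k-1}$ of
real linear forms, not necessarily distinct. Let $Z_i\subset V$ be the closed
set of forms apolar to some element of $\mathcal H_i$. It lies in the cone over
$X_i$, and Proposition~\ref{prop:key} gives $\partial B\subset Z_1\cup Z_2$.

Let $\{i,j\}=\{1,2\}$. To show that $X_i$ is a component, it suffices to find a
path from $B$ to $V\setminus B$ that avoids $Z_j$. Indeed, Lemma~\ref{lem:B}
then applies to the connected component of $V\setminus Z_j$ that contains the
path. For $0\le t\le\frac12$ we set
$$ b_t=xy(x^2+ty^2)\ \hbox{ if } i=1,\qquad\quad
   b_t=y^2(x^2+ty^2)\ \hbox{ if } i=2. $$
No quartic $x^4-y^4+\alpha b_t$ with $\alpha\in\RR$ is hyperbolic. For $i=1$,
Descartes' rule allows the polynomial $z^4+\alpha z^3+\alpha tz-1$ only one
positive and one negative root, counted with multiplicity. For $i=2$,
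hyperbolicity of $z^4+\alpha z^2+\alpha t-1$ would force both $\alpha\le0$ and
$\alpha t\ge1$. The quartic $b_t$ itself is hyperbolic only for $t=0$.

Put $w=\prod_{m=2}^{k-2}(x-my)$, of degree $k-3$, and consider the line
$L_{t,\epsilon}\subset\PP(V_r)$ through
$$ q_t\,=\,b_t\cdot w(x,y)\qquad\hbox{and}\qquad
   p_\epsilon\,=\,(x^4-y^4)\cdot w(x+\epsilon y,\,y). $$
We have just seen that $L_{t,0}$ misses $\mathcal H$ for $t>0$, and that
$L_{0,0}$ meets $\mathcal H$ only in $q_0\notin\mathcal H_j$. By compactness we
can fix $0<\epsilon<1$ such that $L_{1/2,\epsilon}$ misses $\mathcal H$ and
every $L_{t,\epsilon}$ misses $\mathcal H_j$. The forms $q_t$ and $p_\epsilon$
have no common root for $0\le t\le\frac12$. Choose a unit normal vector $f_t$ of
the hyperplane $M(q_t)+M(p_\epsilon)$, continuously in $t$. By (S), the forms of
degree $r$ apolar to $f_t$ are the points of $L_{t,\epsilon}$. Hence $f_0\in B$
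and $f_{1/2}\notin B$, and no $f_t$ lies in $Z_j$. This proves
$\partial_{\rm alg}(\mathcal R_n)=X_1\cup X_2$. The hypersurfaces $X_1,X_2,X_3$
have different degrees, so $X_3$ is not a component.

\smallskip
{\em The equations.} We now work over $\CC$ and use Corollary~\ref{cor:closed}.
Let $n$ be odd. If $H_f$ has rank $k$ then $Q_f$ spans its kernel. Otherwise
$Q_f=0$, and the kernel contains a pencil and hence a form with a multiple root.
So ${\rm disc}(Q_f)$ vanishes exactly on $X_0$. Its degree is
$k(2k-2)=\deg X_0$, so it is the defining polynomial.

Let $n$ be even. The determinant of $(a_{i+j})_{0\le i,j\le k}$ vanishes exactly
when $f$ is apolar to some $q\in V_k$, that is, on $X_3$. Again the degrees
agree. A general line is transverse to the discriminant and equals some $L_f$ by
(S), so ${\rm Hur}\ne0$. It remains to show that ${\rm Hur}(f)=0$ for $f$ in
$X_1\cup X_2\cup X_3$, and we may assume that $H_f$ has rank $k$. If
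$f\in X_1\cup X_2$ then $L_f$ contains a form with a triple root or two double
roots. The discriminant is singular there, since it is the determinant of the
Sylvester matrix of the two partial derivatives, which has corank at least two.
If $f\in X_3$ then $L_f=\PP(qV_1)$, and
${\rm disc}(q\ell)={\rm disc}(q)\,{\rm Res}(q,\ell)^2$. In each case the
restriction of the discriminant to $L_f$ has a multiple zero, so
${\rm Hur}(f)=0$.
\end{proof}

Two ideas in this section were suggested by \cite{LS}. Our pencils of quartics
at $t=0$ are, up to a change of coordinates, those of \cite[Example 4.3]{LS}.
The zero summands in Proposition~\ref{prop:key} are an infinitesimal version of
the perturbation $f\pm\epsilon\ell_0^n$ used there on the Hankel hypersurface.
For the role of joins with tangential varieties in other real rank boundaries
see \cite{MMSV}.

\begin{remark} \rm
The proof of Proposition~\ref{prop:key} applies unchanged to any $r$ with
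$n/2<r<n$, when $B$ is the closure of the set of forms of real rank at most $r$.
So the boundary of that set lies in the union of the hypersurfaces
$(\Delta_\lambda)^\vee$, where $\lambda$ has $n-r$ parts and $m_1=0$. That such
boundaries lie in duals of multiple root loci is the main result of \cite{BS2}.
\end{remark}

\section{ED Degrees of Hooks}

Write a positive definite quadratic form on $V$ as $\langle f,A^{-1}f\rangle$,
where $A$ is self-adjoint. The {\em ED degree} \cite{DHOST} of $\Delta_\lambda$
counts the complex critical points of the squared distance from a general
$h\in V$, on the smooth locus of the cone over $\Delta_\lambda$. It is called
{\em special} if $A$ is the identity and {\em generic} if $A$ is general.

\begin{theorem}[{\cite[Theorem 5.1]{LS}}]
\label{thm:ed}
Let $\lambda=\{1^{n-a},a\}$ with $2\le a\le n$. Then $\Delta_\lambda$ has
special ED degree $n$ and generic ED degree $(2a-1)n-2(a-1)^2$.
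\end{theorem}

\begin{proof}
We work over $\CC$. A smooth point $f$ is critical when $h=f+Ag$ with $g$
conormal at $f$. A general $f\in\Delta_\lambda$ has only one multiple root. So,
by (\ref{eq:normal}), the variety of conormal pairs $(f,g)$ is birational to the
vector bundle over $\PP^1$ with fibers $M(\ell^a)\times O_{a-1}(\ell)$. Both have
dimension $n+1$, and a general $h$ avoids the image of any proper subvariety.
Hence we may count the solutions of $h=f+Ag$ in this bundle, and we may ignore
finitely many fibers.

In both cases we show that, for the remaining $\ell=tx-sy$, the sum
$M(\ell^a)+A\,O_{a-1}(\ell)$ is direct, and hence is a hyperplane
$\{h:D(h;s,t)=0\}$. Here $D$ will be homogeneous in $(s,t)$, and a nonzero
linear function of $h$ for every $(s:t)\in\PP^1$. By Bertini's theorem, for
general $h$ the roots of $D$ are simple and avoid any given finite set. So the
ED degree is the degree of $D$ in $(s,t)$.

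Let $A$ be the identity, and ignore the two fibers with $s^2+t^2=0$. The
monomials $\ell^j(\ell^*)^{n-j}$ then form a basis of $V$, which is orthogonal
by Lemma~\ref{lem:perp}. Those with $j\ge a$ span $M(\ell^a)$, and those with
$j\le a-2$ span $O_{a-1}(\ell)$. Only $j=a-1$ is missing, so we can take
\begin{equation}
\label{eq:D}
D\,=\,\bigl\langle\,h,\ \ell^{a-1}(\ell^*)^{n-a+1}\bigr\rangle .
\end{equation}
This has degree $n$ in $(s,t)$.

Let $A$ be general. The pairs $(f,g)\in\PP^n\times\PP^n$ with $f\in M(\ell^a)$
and $g\in O_{a-1}(\ell)$ for some $\ell$ form a variety of dimension $n-1$. For
each pair, $Ag\in\CC f$ imposes $n$ independent linear conditions on $A$. So this
never happens for general $A$, and the sum is direct for all $\ell$. Take for
$D$ the determinant of $h$ together with the $n-a+1$ forms $\ell^ax^iy^{n-a-i}$
and the $a-1$ forms $A\bigl((\ell^*)^{n-a+2}x^iy^{a-2-i}\bigr)$. Its degree is
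$$ a(n-a+1)+(n-a+2)(a-1)\,=\,(2a-1)n-2(a-1)^2 . \qedhere $$
\end{proof}

The last determinant is discussed in \cite[\S 5]{LS}, and (\ref{eq:D}) is, up to
sign, the form denoted $L^{(a-1)}(h)$ there. Writing that form as a pairing with
a nonzero vector makes Bertini's theorem available, and this replaces the
construction of test forms. Orthogonal expansions in a moving frame are also
used by Kozhasov, Mourrain and Parusi\'nski \cite{KMP} to study distances to
discriminants.

\end{document}
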